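\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{tikz}
\tikzset{dot/.style={circle,fill,inner sep=0pt,minimum size=4pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\calF{\mathcal{F}}
\newcommand\calN{\mathcal{N}}
\newcommand\indeg{\mathrm{indeg}}
\newcommand\outdeg{\mathrm{outdeg}}

\title[Flow Polytopes and Ultra-Log-Concavity]{Flow Polytopes, Lorentzian Polynomials, and Ultra-Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
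The flow polytope of a full directed acyclic graph (DAG) is known to have a symmetric and unimodal Ehrhart $h^*$-polynomial.
We prove that for every DAG, the $h^*$-polynomial of the polytope of strength one flows is ultra-log-concave, and hence log-concave and unimodal.
The proof expresses this polynomial through the Kostant partition function of the subgraph on the inner vertices.
The same formula shows that the $\gamma$-vector of every Gorenstein flow polytope is the $f$-vector of a flag complex, and that the Eulerian polynomial of every labeled strongly planar poset is ultra-log-concave.
We also construct planar full DAGs whose $h^*$-polynomials have nonreal zeros.
Consequently, the Neggers conjecture fails for graded posets.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Inequalities among the coefficients of $h^*$-polynomials are a recurring theme in the theory of lattice polytopes.
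Flow polytopes are a natural family in which to look for them.
For a directed acyclic graph (DAG) $G$, the \emph{flow polytope} $\calF_1(G)$ consists of the ways to send one unit of flow from the sources to the sinks.
The $h^*$-polynomials of these polytopes include the Eulerian polynomials, the Narayana polynomials, and the Eulerian polynomials of all naturally labeled strongly planar posets~\cite{MMS}.

A DAG is \emph{full} if each inner vertex has two incoming and two outgoing edges.
Von Bell, Braun, Bruegge, Hanely, Peterson, Serhiyenko, and Yip~\cite{vB} proved that the flow polytope of a full DAG is Gorenstein and has a unimodal $h^*$-polynomial.
In~\cite[Section 6]{vB} they proposed three stronger properties for study: log-concavity, real-rootedness, and $\gamma$-nonnegativity.

The last of these is now known.
Choi~\cite{Choi} recently proved Gal's conjecture, and Liu and Tang~\cite{LiuTang} deduced $\gamma$-nonnegativity for all Gorenstein polytopes with a flag unimodular triangulation.
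By work of Danilov, Karzanov, and Koshevoy~\cite{DKK}, this class contains the Gorenstein flow polytopes.
Log-concavity fails in that generality, as shown by Ferroni~\cite{Ferroni}, and the positive results for flow polytopes concern particular families.
Alexandersson and Jal~\cite{AJ} proved ultra-log-concavity for order polytopes of posets of width two, which covers the $\nu$-caracol flow polytopes.
Real-rootedness was proved for generalized snake posets by Braun and Jal~\cite{BraunJal} and for zigzag posets by Torres~\cite{Torres}.
In the other direction, Alexandersson~\cite{Alex} found a flow polytope whose $h^*$-polynomial has nonreal zeros.
That polytope is not Gorenstein, so it does not decide the question for full DAGs.

This paper settles the two remaining questions and strengthens the answer to the third.
Our results are the following.
\begin{enumerate}
\item For every DAG $G$, the $h^*$-polynomial of $\calF_1(G)$ is ultra-log-concave (Theorem~\ref{thm:main}).
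No hypothesis on degrees, planarity, or the Gorenstein property is needed.
For Gorenstein flow polytopes, and in particular for full DAGs, we obtain all of Newton's inequalities (Corollary~\ref{cor:newton}).
\item The $\gamma$-vector of a Gorenstein flow polytope is the $f$-vector of an explicit flag simplicial complex (Theorem~\ref{thm:gamma}).
\item There are planar full DAGs whose $h^*$-polynomials are not real-rooted (Theorem~\ref{thm:nonreal}).
They give counterexamples to the Neggers conjecture among graded posets (Corollary~\ref{cor:neggers}).
\end{enumerate}

Section~\ref{sec:background} collects the results that we use.
In Section~\ref{sec:formula}, we apply a M\"obius transformation to a contour integral for the Ehrhart series and obtain a positive formula for the $h^*$-polynomial.
In Section~\ref{sec:ulc}, we recognize this formula as a specialization of a Lorentzian polynomial.
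There we also treat labeled planar posets and show that two natural strengthenings of the main theorem are false.

Section~\ref{sec:gorenstein} specializes the formula to Gorenstein flow polytopes.
Section~\ref{sec:nonreal}, which is independent of Sections~\ref{sec:formula}--\ref{sec:gorenstein}, contains the counterexamples to real-rootedness.

\section{Background on Flow Polytopes and Lorentzian Polynomials}\label{sec:background}

We write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$.
For $a,\alpha\in\N^n$ we set $|\alpha|=\sum_v\alpha_v$, $\alpha!=\prod_v\alpha_v!$, $x^\alpha=\prod_v x_v^{\alpha_v}$, and $\binom{a}{\alpha}=\prod_v\binom{a_v}{\alpha_v}$.

\subsection{Flows and Ehrhart Series}

Let $G=(V,E)$ be a finite DAG with at least one edge and no isolated vertices.
Parallel edges are allowed.
A vertex that is neither a source nor a sink is called \emph{inner}.
Merging all sources, and likewise all sinks, has no effect on flows.
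We therefore assume that $G$ has a single source $s$ and a single sink $t$.
We number the inner vertices $1,\ldots,n$ so that every edge between inner vertices points toward the larger number.
A \emph{route} is a directed path from $s$ to $t$.

\begin{definition}
A \emph{flow} on $G$ is a function $f:E\to\R$ whose inflow equals its outflow at each inner vertex.
Its \emph{strength} is its outflow at $s$.
The nonnegative flows of strength one form the \emph{flow polytope} $\calF_1(G)$.
\end{definition}

This is a lattice polytope of dimension $d=|E|-n-1$, whose vertices are the indicator vectors of the routes~\cite[Section 2]{vB}.
Let $L_G(k)$ be the number of nonnegative integer flows of strength $k$.
Each of these is a sum of $k$ routes.
The \emph{$h^*$-polynomial} of $\calF_1(G)$ is
\[
h^*_G(z)=\sum_{k}h_k^*z^k=(1-z)^{d+1}\sum_{k\ge0}L_G(k)z^k\, .
\]
Define $a,b\in\N^n$ by $a_v=\indeg(v)-1$ and $b_v=\outdeg(v)-1$.
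Counting edges by their heads and by their tails gives
\begin{equation}\label{eq:sizes}
|a|=d+1-\indeg(t)\, ,\qquad |b|=d+1-\outdeg(s)\, .
\end{equation}

\begin{definition}
The \emph{inner graph} $G^\circ=([n],E^\circ)$ is obtained from $G$ by deleting $s$ and $t$.
The \emph{netflow} of a function $g:E^\circ\to\N$ is the vector in $\Z^n$ that records outflow minus inflow at each vertex.
The \emph{Kostant partition function} $K(c)$ of $G^\circ$ is the number of such $g$ with netflow $c$.
\end{definition}

Since $G^\circ$ is acyclic, $K(c)$ is finite and $K(0)=1$.
Moreover, $K(c)=0$ unless the entries of $c$ sum to zero.
For $0<|y_1|<\cdots<|y_n|$ we have
\begin{equation}\label{eq:kostant}
\prod_{(u,v)\in E^\circ}\frac{1}{1-y_u/y_v}=\sum_{c\in\Z^n}K(c)\,y^c\, .
\end{equation}

\begin{example}\label{ex:running}
Our running example is the full DAG in Figure~\ref{fig:running}, which appears in~\cite{vB} as a contraction of the graph $G(2,7)$.
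Here $n=3$, $d=5$, and $a=b=(1,1,1)$.
The inner graph has edges $(1,2)$, $(2,3)$, and $(1,3)$.
Thus $K(1,-1,0)=K(0,1,-1)=1$ and $K(1,0,-1)=K(2,-1,-1)=2$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2,>=stealth,thick]
\node[dot,label=left:{\footnotesize $s$}] (s) at (0,0) {};
\node[dot,label=above:{\footnotesize $1$}] (v1) at (1,0) {};
\node[dot,label=below:{\footnotesize $2$}] (v2) at (2,0) {};
\node[dot,label=above:{\footnotesize $3$}] (v3) at (3,0) {};
\node[dot,label=right:{\footnotesize $t$}] (t) at (4,0) {};
\draw[->] (s)--(v1); \draw[->] (v1)--(v2);
\draw[->] (v2)--(v3); \draw[->] (v3)--(t);
\draw[->] (s) to[bend left=65] (v2);
\draw[->] (v2) to[bend left=65] (t);
\draw[->] (s) to[bend right=60] (v1);
\draw[->] (v1) to[bend right=65] (v3);
\draw[->] (v3) to[bend right=60] (t);
\end{tikzpicture}
\caption{The full DAG of Example~\ref{ex:running}.}
\label{fig:running}
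\end{figure}

\subsection{Idle Edges, Framings, and Planar Duality}\label{subsec:known}

An edge is \emph{idle} if some inner vertex has it as its only incoming edge or as its only outgoing edge.
Contracting an idle edge preserves $\calF_1(G)$ up to integral equivalence.
The following criterion is from~\cite[Section 6]{vB}; see also~\cite[Section 3]{BraunCornejo}.

\begin{theorem}[von Bell et al.~\cite{vB}]\label{thm:gorcriterion}
If $G$ has no idle edges, then $\calF_1(G)$ is Gorenstein if and only if $a=b$.
\end{theorem}

A \emph{framing} of $G$ consists of linear orders on the incoming edges and on the outgoing edges of each inner vertex.
A framing determines a symmetric relation on routes called \emph{coherence}, and a set of pairwise coherent routes is called a \emph{clique}.
We will not need the definition of coherence, only the following result~\cite[Theorems 1 and 2]{DKK}.

\begin{theorem}[Danilov, Karzanov, Koshevoy~\cite{DKK}]\label{thm:DKK}
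For any framing of $G$, the cliques give a unimodular triangulation of the cone of nonnegative flows.
In particular, each nonnegative integer flow has a unique expression as a combination of the routes of a clique with positive integer coefficients.
\end{theorem}

We call $G$ \emph{planar} if it has a drawing without crossings in which all edges run from left to right.
For a finite nonempty poset $P$, let $\widehat P$ be obtained by adjoining a minimum $\hat0$ and a maximum $\hat1$.
The poset $P$ is \emph{strongly planar} if the Hasse diagram of $\widehat P$ has an upward drawing without crossings.
In such a drawing, every bounded region is enclosed by a left chain and a right chain with the same endpoints.
Cut the unbounded region into a left part $s$ and a right part $t$.
The regions are then the vertices of a DAG $G_P$, which has one edge crossing each cover relation from left to right.
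We use~\cite[Theorems 3.11 and 3.14]{MMS} in the following form.

\begin{theorem}[M\'esz\'aros, Morales, Striker~\cite{MMS}]\label{thm:MMS}
The flow polytope of a planar DAG is integrally equivalent to the order polytope of a strongly planar poset.
Conversely, let $P$ be strongly planar.
Then $\dim\calF_1(G_P)=|P|$, and the order-preserving maps $\sigma:\widehat P\to\Z$ with $\sigma(\hat0)=0$ and $\sigma(\hat1)=k$ correspond bijectively to the nonnegative integer flows of strength $k$ on $G_P$.
The flow across a cover relation $x\lessdot y$ is $\sigma(y)-\sigma(x)$.
\end{theorem}

\subsection{Lorentzian Polynomials}

\begin{definition}
A polynomial $\sum_{k=0}^Nc_kz^k$ with nonnegative coefficients is \emph{ultra-log-concave of order $N$} if the set $\{k:c_k>0\}$ is an interval and the sequence $c_k/\binom Nk$ is log-concave.
The latter condition reads
\begin{equation}\label{eq:ulc}
c_k^2\ \ge\ \Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{N-k}\Bigr)c_{k-1}c_{k+1}\qquad\text{for }0<k<N\, .
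\end{equation}
\end{definition}

The coefficients of such a polynomial are log-concave and unimodal.
We allow $c_N=0$, and the condition becomes stronger as $N$ decreases.
When $N$ is the degree, the inequalities~\eqref{eq:ulc} are Newton's inequalities, which hold for all real-rooted polynomials.

\emph{Lorentzian polynomials} are a class of homogeneous polynomials with nonnegative coefficients, introduced by Br\"and\'en and Huh~\cite{BH}.
We include the zero polynomial in this class.
Let $\calN$ be the linear operator given by $\calN(x^m)=x^m/m!$.
The next theorem lists all the properties that we need; see~\cite[Section 2]{BH}, in particular Theorem 2.10, Example 2.26, and Corollary 2.32, and~\cite[Corollaries 3.5 and 3.8]{BH}.

\begin{theorem}[Br\"and\'en, Huh~\cite{BH}]\label{thm:BH}
The following statements hold.
\begin{itemize}
\item[(a)] Nonnegative constants and linear forms with nonnegative coefficients are Lorentzian. Products and partial derivatives of Lorentzian polynomials are Lorentzian.
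\item[(b)] Substituting linear forms with nonnegative coefficients for the variables of a Lorentzian polynomial gives a Lorentzian polynomial.
\item[(c)] The multi-affine part of a Lorentzian polynomial, i.e., the sum of its squarefree terms, is Lorentzian.
\item[(d)] If $\calN(F_1)$ and $\calN(F_2)$ are Lorentzian, then so is $\calN(F_1F_2)$.
\item[(e)] The polynomial $\sum_{k=0}^Nc_kz^ky^{N-k}$ is Lorentzian if and only if $\sum_{k=0}^Nc_kz^k$ is ultra-log-concave of order $N$.
\end{itemize}
\end{theorem}

\section{A Kostant Partition Formula for the $h^*$-Polynomial}\label{sec:formula}

In this section we express $h^*_G$ in terms of the inner graph.
For the application to labeled posets, we allow some edges to be required to carry positive flow.
A reader interested only in $h^*$-polynomials may take $D=\emptyset$ throughout.

\begin{definition}
For $D\subseteq E$, let $L_D(k)$ be the number of nonnegative integer flows of strength $k$ that are positive on every edge of $D$, and set
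\[
h_D(z)=(1-z)^{d+1}\sum_{k\ge0}L_D(k)z^k\, .
\]
Let $\delta(D)$ be the number of edges of $D$ that leave $s$.
For $v\in[n]$, let $a^D_v+1$ and $b^D_v+1$ be the in-degree and out-degree of $v$ after the edges of $D$ have been reversed.
We call $D$ \emph{admissible} if $a^D_v\ge0$ and $b^D_v\ge0$ for all $v\in[n]$.
\end{definition}

We always have $a^D+b^D=a+b$.
The empty set is admissible, and $h_\emptyset=h^*_G$.

\begin{theorem}\label{thm:formula}
If $D\subseteq E$ is admissible, then
\begin{equation}\label{eq:formula}
h_D(z)=z^{\delta(D)}\sum_{\alpha,\beta\in\N^n}\binom{a^D}{\alpha}\binom{b^D}{\beta}K(\alpha+\beta-b)\,z^{|\alpha|}\, .
\end{equation}
\end{theorem}

\begin{proof}
It suffices to prove the identity for a fixed real number $z$ with $0<z<1$.
Choose radii $z<\rho_1<\cdots<\rho_n<1$, and let $T\subset\C^n$ be the torus given by $|x_v|=\rho_v$.
Set $x_s=z$ and $x_t=1$.
For each edge $(u,v)$ we have $|x_u|<|x_v|$ on $T$, so the expansions
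\[
\frac{x_v}{x_v-x_u}=\sum_{j\ge0}\Bigl(\frac{x_u}{x_v}\Bigr)^j
\qquad\text{and}\qquad
\frac{x_u}{x_v-x_u}=\sum_{j\ge1}\Bigl(\frac{x_u}{x_v}\Bigr)^j
\]
converge absolutely and uniformly there.
Take the first for each edge outside $D$ and the second for each edge in $D$, and multiply.
The terms of the product are indexed by the functions $f:E\to\N$ that are positive on $D$.
A term is independent of $x_1,\ldots,x_n$ exactly when $f$ is a flow, and it then equals $z^k$, where $k$ is the strength of $f$.
The product of the numerators is $z^{\delta(D)}\prod_{v=1}^n x_v^{a^D_v+1}$.
Integrating against $\prod_v dx_v/(2\pi i\,x_v)$ therefore gives
\begin{equation}\label{eq:integral}
\sum_{k\ge0}L_D(k)z^k=\frac{z^{\delta(D)}}{(2\pi i)^n}\int_T\Omega\, ,
\qquad
\Omega=\frac{\prod_{v=1}^n x_v^{a^D_v}}{\prod_{(u,v)\in E}(x_v-x_u)}\,dx_1\wedge\cdots\wedge dx_n\, .
\end{equation}
The $n$-form $\Omega$ is holomorphic, and hence closed, on the open set $U\subseteq\C^n$ where $z,x_1,\ldots,x_n,1$ are pairwise distinct.

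We next deform the contour.
For $0\le\tau\le1$ let
\[
\varphi_\tau(y)=\frac{y+\tau z}{\tau y+1}\, .
\]
This M\"obius transformation has determinant $1-\tau^2z>0$, so it is injective.
It is finite on the annulus $z<|y|<1$.
Since $1-\tau z>0$ and $1-\tau z\ge1-\tau\ge0$, neither of
\[
\varphi_\tau(y)-z=\frac{(1-\tau z)y-(1-\tau)z}{\tau y+1}\, ,\qquad
1-\varphi_\tau(y)=\frac{(1-\tau z)-(1-\tau)y}{\tau y+1}
\]
vanishes on that annulus.
Hence $\Phi_\tau(y)=(\varphi_\tau(y_1),\ldots,\varphi_\tau(y_n))$ is a smooth homotopy of maps $T\to U$, and $\Phi_0$ is the inclusion.
By Stokes' theorem, $\int_T\Omega=\int_T\Phi_1^*\Omega$.

To compute $\Phi_1^*\Omega$, substitute $x_v=(y_v+z)/(y_v+1)$.
For inner vertices $u$ and $v$,
\begin{align*}
x_v-x_u&=\frac{(1-z)\,y_v\,(1-y_u/y_v)}{(y_u+1)(y_v+1)}\, , &
x_v-x_s&=\frac{(1-z)\,y_v}{y_v+1}\, ,\\
x_t-x_v&=\frac{1-z}{y_v+1}\, , &
dx_v&=\frac{(1-z)\,dy_v}{(y_v+1)^2}\, ,
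\end{align*}
while $x_t-x_s=1-z$.
In $\Phi_1^*\Omega$, the factor $1-z$ thus has exponent $n-|E|=-(d+1)$.
The factor $y_v$ has exponent $-\indeg(v)=-a_v-1$.
The factor $y_v+1$ has exponent $\indeg(v)+\outdeg(v)-2-a^D_v=b^D_v$.
Consequently,
\[
(1-z)^{d+1}\,\Phi_1^*\Omega=
\prod_{v=1}^n\frac{(y_v+z)^{a^D_v}(y_v+1)^{b^D_v}}{y_v^{a_v+1}}
\prod_{(u,v)\in E^\circ}\frac1{1-y_u/y_v}\ dy_1\wedge\cdots\wedge dy_n\, .
\]
By~\eqref{eq:kostant}, \eqref{eq:integral}, and the binomial theorem, $z^{-\delta(D)}h_D(z)$ is the coefficient of $y^a$ in
\[
\sum_{\alpha,\beta,c}\binom{a^D}{\alpha}\binom{b^D}{\beta}K(c)\,z^{|\alpha|}\,y^{(a^D-\alpha)+(b^D-\beta)+c}\, .
\]
As $a^D+b^D=a+b$, the exponent of $y$ equals $a$ exactly when $c=\alpha+\beta-b$.
\end{proof}

Taking $D=\emptyset$ and replacing $\beta$ by $b-\beta$ gives a more symmetric statement.

\begin{corollary}\label{cor:formula}
For every DAG $G$,
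\[
h^*_G(z)=\sum_{\alpha,\beta\in\N^n}\binom a\alpha\binom b\beta K(\alpha-\beta)\,z^{|\alpha|}\, .
\]
\end{corollary}

\begin{example}
In Example~\ref{ex:running}, both $\alpha$ and $\beta$ range over $\{0,1\}^3$.
The terms with $\alpha=\beta$ contribute $(1+z)^3$.
The terms with $\alpha-\beta$ equal to $(1,-1,0)$, $(0,1,-1)$, or $(1,0,-1)$ contribute $(1+1+2)z(1+z)$, and all other terms vanish.
The total is $1+7z+7z^2+z^3$, which is the polynomial computed from the $\tau$-tilting poset in~\cite[Section 6]{vB}.
\end{example}

\begin{remark}
Residue formulas such as~\eqref{eq:integral} are standard in the study of flow polytopes; see Baldoni and Vergne~\cite{BV}.
Combinatorial models for the triangulations of Theorem~\ref{thm:DKK}, and thus for $h^*_G$, include the permutation flows of Gonz\'alez D'Le\'on, Hanusa, and Yip~\cite{GHY} and the brick cliques of Berggren and Chenevi\`ere~\cite{BC}.
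Corollary~\ref{cor:formula} was suggested by the brick labeling used in~\cite{vB}, with a collection of bricks regarded as a flow on $G^\circ$.
We expect that it also has a bijective proof based on~\cite{BC}.
\end{remark}

\section{Ultra-Log-Concavity}\label{sec:ulc}

In this section we show that the sum in~\eqref{eq:formula} is obtained from a Lorentzian polynomial by the operations of Theorem~\ref{thm:BH}.

\subsection{Arbitrary DAGs}

The following lemma is known.
Through the Lidskii formula~\cite{BV}, it is an instance of the Lorentzian property of volume polynomials~\cite{BH}.
For completeness, we give the short argument that Huh, Matherne, M\'esz\'aros, and St.~Dizier~\cite{HMMS} used for complete graphs.

\begin{lemma}\label{lem:lorentzian}
The polynomial
\[
Q(x)=\sum_{m\in\N^n}K(m-b)\,\frac{x^m}{m!}
\]
is Lorentzian of degree $|b|$.
\end{lemma}

\begin{proof}
Put $M=|b|$.
Only vectors with $|m|=M$ contribute to the sum, and $m=b$ does contribute.
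Consider
\[
F(x)=x^b\prod_{(u,v)\in E^\circ}\ \sum_{j=0}^M x_u^jx_v^{M-j}\, .
\]
The operator $\calN$ sends the first factor to $x^b/b!$ and the factor of $(u,v)$ to $(x_u+x_v)^M/M!$.
By Theorem~\ref{thm:BH}(a) and (d), $\calN(F)$ is Lorentzian.

Let $\kappa_v$ be $M$ times the in-degree of $v$ in $G^\circ$.
For $m\in\N^n$, the coefficient of $x^{m+\kappa}$ in $F$ counts the functions $g:E^\circ\to\{0,\ldots,M\}$ with netflow $m-b$.
Since $G^\circ$ is acyclic, any $g:E^\circ\to\N$ with this netflow is a sum of $\sum_v\max(b_v-m_v,0)\le M$ directed paths.
The bound $g\le M$ is therefore automatic, and the coefficient equals $K(m-b)$.
Hence $Q=\partial^\kappa\calN(F)$, which is Lorentzian by Theorem~\ref{thm:BH}(a).
\end{proof}

\begin{proposition}\label{prop:halfopen}
If $D\subseteq E$ is admissible, then $z^{-\delta(D)}h_D(z)$ is ultra-log-concave of order $|b|$.
\end{proposition}

\begin{proof}
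In $Q$, substitute for each $x_v$ a sum of new variables,
\[
x_v=\sum_{i=1}^{a^D_v}z_{v,i}+\sum_{j=1}^{b^D_v}y_{v,j}\, .
\]
Take the multi-affine part of the result, and then set every $z_{v,i}$ equal to $z$ and every $y_{v,j}$ equal to $y$.
By Lemma~\ref{lem:lorentzian} and Theorem~\ref{thm:BH}(b) and (c), we obtain a Lorentzian polynomial $H(z,y)$.

Each squarefree monomial of degree $m_v$ in the new variables at $v$ has coefficient one in $x_v^{m_v}/m_v!$.
So a squarefree monomial that uses $\alpha_v$ of the variables $z_{v,i}$ and $\beta_v$ of the variables $y_{v,j}$, for each $v$, has coefficient $K(\alpha+\beta-b)$ after the first substitution.
There are $\binom{a^D}{\alpha}\binom{b^D}{\beta}$ such monomials, and therefore
\[
H(z,y)=\sum_{|\alpha|+|\beta|=|b|}\binom{a^D}{\alpha}\binom{b^D}{\beta}K(\alpha+\beta-b)\,z^{|\alpha|}y^{|\beta|}\, .
\]
Theorem~\ref{thm:formula} gives $H(z,1)=z^{-\delta(D)}h_D(z)$, and Theorem~\ref{thm:BH}(e) completes the proof.
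\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $G$ be any DAG, and let $d=\dim\calF_1(G)$.
Then $h^*_G(z)$ is ultra-log-concave of order
\[
N=\min(|a|,|b|)=d+1-\max\bigl(\outdeg(s),\indeg(t)\bigr)\, .
\]
In particular, the $h^*$-vector of $\calF_1(G)$ is log-concave and unimodal.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:halfopen} with $D=\emptyset$ gives the order $|b|$.
Reversing all edges of $G$ preserves $\calF_1(G)$ and exchanges $|a|$ with $|b|$, which gives the order $|a|$.
The second expression for $N$ comes from~\eqref{eq:sizes}.
\end{proof}

\begin{example}
For the DAG of Example~\ref{ex:running},
\[
Q=x_1x_2x_3+2\,\frac{x_1^2}{2}x_2+\frac{x_1^2}{2}x_3+x_1\frac{x_2^2}{2}+2\,\frac{x_1^3}{6}\, .
\]
With $D=\emptyset$, the proof of Proposition~\ref{prop:halfopen} replaces $x_v$, $x_v^2/2$, and $x_v^3/6$ by $z+y$, $zy$, and $0$, respectively.
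Thus $H(z,y)=(z+y)^3+4zy(z+y)$.
\end{example}

\subsection{Labeled Planar Posets}

A \emph{labeling} of an $m$-element poset $P$ is a bijection $\omega:P\to[m]$.
It is \emph{natural} if it preserves order.
The \emph{Eulerian polynomial} of $(P,\omega)$ is
\[
W_{P,\omega}(z)=\sum_{(x_1,\ldots,x_m)}z^{\#\{i\,:\,\omega(x_i)>\omega(x_{i+1})\}}\, ,
\]
where the sum is over the linear extensions of $P$.
By Stanley's theory of $(P,\omega)$-partitions~\cite[Section 3.15]{EC1}, the coefficient of $z^k$ in $W_{P,\omega}(z)/(1-z)^{m+1}$ counts the order-preserving maps $P\to\{0,\ldots,k\}$ that increase strictly along each cover relation on which $\omega$ decreases.
For a natural labeling, $W_{P,\omega}$ is thus the $h^*$-polynomial of the order polytope of $P$.

\begin{corollary}\label{cor:posets}
If $P$ is a strongly planar poset with $m$ elements, then $W_{P,\omega}(z)$ is ultra-log-concave of order $m-1$ for every labeling $\omega$.
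\end{corollary}

\begin{proof}
Extend $\omega$ by $\omega(\hat0)=0$ and $\omega(\hat1)=m+1$.
Let $D$ be the set of edges of $G_P$ that cross a cover relation on which $\omega$ decreases.
By Theorem~\ref{thm:MMS}, we have $d=m$ and $h_D=W_{P,\omega}$.

Suppose that an inner vertex of $G_P$ becomes a source or a sink when $D$ is reversed.
Then $\omega$ increases along one of the two chains enclosing the corresponding region and decreases along the other.
This is impossible, as the chains have the same endpoints.
Hence $D$ is admissible.

The edges leaving $s$ cross the leftmost maximal chain of $\widehat P$, and $\omega$ increases on the first and last steps of this chain.
Thus $\delta(D)\le\outdeg(s)-2$, and~\eqref{eq:sizes} gives $\delta(D)+|b|\le m-1$.
With $H$ as in the proof of Proposition~\ref{prop:halfopen}, the polynomial $z^{\delta(D)}y^{m-1-\delta(D)-|b|}H(z,y)$ is Lorentzian of degree $m-1$.
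It specializes to $W_{P,\omega}(z)$ at $y=1$, so Theorem~\ref{thm:BH}(e) applies.
\end{proof}

\begin{remark}
The cell poset of a skew shape is strongly planar.
Hence the descent polynomial of the standard Young tableaux of any skew shape is ultra-log-concave, for ordinary descents as well as for natural descents.
Neither polynomial need be real-rooted~\cite{Alex}.
The final step in our proof, in which the variables of a multi-affine Lorentzian polynomial are merged into two groups, goes back to Stanley's inequalities for matroid bases~\cite{StanleyAF}.
Alexandersson and Jal~\cite{AJ} applied this idea to a matroid of rook placements in their work on posets of width two.
\end{remark}

\subsection{Limits of the Main Theorem}

The order $N$ in Theorem~\ref{thm:main} can exceed the degree of $h^*_G$.
We show next that this cannot be avoided.

\begin{proposition}\label{prop:degree}
For every $\varepsilon>0$, there is a DAG whose $h^*$-polynomial has degree $\nu\ge2$ and satisfies
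\[
(h^*_{\nu-1})^2<(1+\varepsilon)\,h^*_{\nu-2}h^*_\nu\, .
\]
Hence there is no constant $C$ such that $h^*_G$ is ultra-log-concave of order $\deg h^*_G+C$ for all $G$.
\end{proposition}

\begin{proof}
Let $q$ be a large integer and put $\ell=\lfloor\sqrt q\rfloor$.
Begin with vertices $s,u,v,t$, one edge $(u,v)$, and $2q$ copies of each of $(u,t)$ and $(s,v)$.
Join $s$ to $u$ by a new directed path of length $\ell$ in which every edge has multiplicity $q+1$, and join $v$ to $t$ in the same way.
The flow polytope has dimension $d=O(q^{3/2})$.

Consider an integer flow that is positive on every edge.
It sends $1+i$ units along $(u,v)$, a total of $2q+j$ along the copies of $(u,t)$, and a total of $2q+j'$ along the copies of $(s,v)$, where $i,j,j'\ge0$.
Its strength is $4q+1+i+j+j'$.
The number of such flows of strength $4q+1+m$ is therefore
\[
I_m=\sum_{i+j+j'=m}\binom{2q-1+j}{j}\binom{2q-1+j'}{j'}\binom{2q+i+j}{q}^{\ell}\binom{2q+i+j'}{q}^{\ell}.
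\]
These flows are the relative interior lattice points of the dilates of the flow polytope, and $I_0>0$.
Ehrhart--Macdonald reciprocity~\cite[Chapter 4]{BR} gives
\begin{equation}\label{eq:reciprocity}
\sum_{m=0}^{\nu}h^*_{\nu-m}z^m=(1-z)^{d+1}\sum_{m\ge0}I_mz^m\, .
\end{equation}

Fix $m\le2$ and let $q\to\infty$.
For $0\le r\le2$ we have $\binom{2q+r}{q}=2^r\binom{2q}{q}(1+O(1/q))$, and $\ell/q\to0$.
So the term of $I_m$ with $j=j'=0$ is $(1+o(1))4^{m\ell}I_0$, and each other term is $O(q^22^{-\ell})\,4^{m\ell}I_0$.
Since $q^22^{-\ell}\to0$ and $d\,4^{-\ell}\to0$, equation~\eqref{eq:reciprocity} shows that $\nu\ge2$ for large $q$ and that $h^*_{\nu-m}=(1+o(1))4^{m\ell}I_0$.
This proves the first claim.
For the second, note that~\eqref{eq:ulc} with $N=\nu+C$ and $k=\nu-1$ would force $\varepsilon>1/(C+1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also fails for polytopes of flows with an arbitrary prescribed netflow.
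The Birkhoff polytope of $3\times3$ doubly stochastic matrices is of this kind, and its $h^*$-polynomial $1+z+z^2$ is not ultra-log-concave of any order.
We do not know whether ordinary log-concavity holds for this larger class.
\end{remark}

\section{Gorenstein Flow Polytopes and $\gamma$-Vectors}\label{sec:gorenstein}

In this section we assume that $\calF_1(G)$ is Gorenstein.
After contracting idle edges, Theorem~\ref{thm:gorcriterion} allows us to assume that $a_v=b_v\ge1$ for every inner vertex $v$.
Let
\[
X=\{(v,i):v\in[n],\ 1\le i\le a_v\}\, ,\qquad N=|X|=|a|=|b|\, .
\]
For a full DAG, $X$ is just a copy of the set of inner vertices.
Given $A\subseteq X$, let $\chi(A)\in\N^n$ record the number of elements of $A$ over each vertex.
Corollary~\ref{cor:formula} becomes
\begin{equation}\label{eq:subsets}
h^*_G(z)=\sum_{A,B\subseteq X}K\bigl(\chi(A)-\chi(B)\bigr)\,z^{|A|}\, .
\end{equation}
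The term with $A=B=X$ shows that $h^*_G$ has degree $N$.
Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:newton}
The $h^*$-polynomial of a Gorenstein flow polytope satisfies Newton's inequalities.
In particular, if $G$ is a full DAG with $n$ inner vertices, then the sequence $h^*_k/\binom nk$, $0\le k\le n$, is log-concave.
\end{corollary}

These inequalities are sharp for every $n$ and $k$: a full DAG with no edges between inner vertices has $h^*_G(z)=(1+z)^n$.

The \emph{$\gamma$-vector} of $\calF_1(G)$ is defined by $h^*_G(z)=\sum_{0\le j\le N/2}\gamma_jz^j(1+z)^{N-2j}$.
A simplicial complex is \emph{flag} if its faces are the sets of pairwise adjacent vertices of some graph.

\begin{theorem}\label{thm:gamma}
If $\calF_1(G)$ is Gorenstein then, with the notation above,
\[
\gamma_j=\sum_{\substack{A,B\subseteq X,\ A\cap B=\emptyset\\ |A|=|B|=j}}K\bigl(\chi(A)-\chi(B)\bigr)\, .
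\]
Moreover, there is a flag simplicial complex that has exactly $\gamma_j$ faces of cardinality $j$ for every $j$.
\end{theorem}

\begin{proof}
In~\eqref{eq:subsets}, put $C=A\cap B$, $A'=A\setminus C$, and $B'=B\setminus C$.
The value of $K$ depends only on $A'$ and $B'$, and it vanishes unless they have the same size $j$.
Summing $z^{|A|}$ over all $C\subseteq X\setminus(A'\cup B')$ gives $z^j(1+z)^{N-2j}$.
This proves the formula.

The second claim is trivial if $n=0$, so let $n\ge1$.
Form a DAG $G'$ from $G^\circ$ by adding a source $s$, a sink $t$, and, for each $\xi=(v,i)\in X$, two edges $\xi^+=(s,v)$ and $\xi^-=(v,t)$.
Since $a_v\ge1$, every $v\in[n]$ is an inner vertex of $G'$.
By the formula, $\gamma_j$ counts the nonnegative integer flows $f$ of strength $j$ on $G'$ such that
\begin{equation}\label{eq:capacity}
f(\xi^+)+f(\xi^-)\le1\qquad\text{for all }\xi\in X\, .
\end{equation}
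Each route of $G'$ begins with an edge $\xi^+$ and finishes with an edge $\eta^-$.
We call $\xi$ and $\eta$ its \emph{ends}.

Fix a framing of $G'$.
By Theorem~\ref{thm:DKK}, a nonnegative integer flow $f$ is uniquely a positive integer combination of the routes of a clique $\Delta$.
Condition~\eqref{eq:capacity} holds if and only if all coefficients equal one and the $2|\Delta|$ ends of these routes are distinct.
In that case, $f$ has strength $|\Delta|$.
Now consider the graph whose vertices are the routes of $G'$ with two distinct ends, two such routes being adjacent when they are coherent and have no end in common.
We have shown that $\gamma_j$ is the number of $j$-element sets of pairwise adjacent vertices of this graph.
\end{proof}

\begin{example}
For a full DAG, $\gamma_j$ counts the functions $g:E^\circ\to\N$ whose netflow has $j$ entries equal to $1$, $j$ entries equal to $-1$, and all other entries equal to $0$.
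In particular, $\gamma_1$ is the number of directed paths of positive length in $G^\circ$.
Example~\ref{ex:running} has four such paths, and its $\gamma$-vector is $(1,4)$.
\end{example}

\begin{remark}
The nonnegativity of the $\gamma_j$ was already known, by Br\"and\'en~\cite{BrandenGraded} for planar DAGs and by~\cite{Choi,LiuTang} in general.
Theorem~\ref{thm:gamma} establishes the stronger property that Nevo and Petersen~\cite{NP} proposed for $\gamma$-vectors of flag spheres.
By a theorem of Frohmader~\cite{Frohmader}, the $f$-vector of a flag complex is also the $f$-vector of a balanced complex.
Balanced complexes for the $\gamma$-vectors of zigzag posets, and more generally of posets of rank one, were constructed by Shi and Wang~\cite{ShiWang}.
We do not know whether the $\gamma$-vector of a Gorenstein flow polytope is itself log-concave.
\end{remark}

\section{Full DAGs with Nonreal Zeros}\label{sec:nonreal}

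In this section we show that Corollary~\ref{cor:newton} cannot be upgraded to real-rootedness.
We will disprove a weaker property.

\begin{definition}
A power series $\sum_{k\ge0}c_kz^k$ is $\mathrm{PF}_r$ if all minors of size at most $r$ of the matrix $(c_{j-i})_{i,j\ge0}$ are nonnegative, where $c_k=0$ for $k<0$.
\end{definition}

A nonnegative log-concave sequence without internal zeros is $\mathrm{PF}_2$, so Theorem~\ref{thm:main} shows that $h^*_G$ is always $\mathrm{PF}_2$.
By the Cauchy--Binet formula, a product of $\mathrm{PF}_r$ series is $\mathrm{PF}_r$.
The series $1/(1-z)$ and $1+cz$ with $c\ge0$ are $\mathrm{PF}_r$ for all $r$.
Hence
\begin{equation}\label{eq:implications}
h^*_G\text{ is real-rooted}\ \Longrightarrow\ h^*_G\text{ is }\mathrm{PF}_3\ \Longrightarrow\ \sum_{k\ge0}L_G(k)z^k\text{ is }\mathrm{PF}_3\, .
\end{equation}

Our plan is to make $L_G(k)$, after shifting and rescaling, approximate the sequence $\binom{17}{j}^2$ with the terms $j<8$ removed.
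The idea of destroying real-rootedness by such a truncation comes from Br\"and\'en~\cite{BrandenCounter}, whose labeled posets have Eulerian polynomials $\sum_{j\ge1}\binom mj\binom{m'}jz^j$.
Here we produce the truncation in the interior of a symmetric $h^*$-vector, by using long paths of double edges.

\begin{definition}\label{def:Gl}
Call an index $i\in[36]$ \emph{positive} if $i\le17$ or $i=19$, and \emph{negative} if $i=18$ or $i\ge20$.
Put $\lambda_{18}=\lambda_{19}=6$, and $\lambda_i=1$ for all other $i$.
The DAG $S$ consists of the directed path
\[
s\to p_1\to q_1\to p_2\to q_2\to\cdots\to p_{36}\to q_{36}\to t\, ,
\]
which we call the \emph{spine}, together with vertices $r_1,\ldots,r_{36}$ and the following edges:
\begin{itemize}
\item for positive $i$, the edges $e_i=(s,r_i)$, $(r_i,p_i)$, $(r_i,q_i)$, $(p_i,t)$, and $(q_i,t)$;
\item for negative $i$, the edges $e_i=(r_i,t)$, $(p_i,r_i)$, $(q_i,r_i)$, $(s,p_i)$, and $(s,q_i)$.
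\end{itemize}
For $\ell\ge1$, let $G_\ell$ be obtained from $S$ by replacing each $e_i$ with a directed path of length $\lambda_i\ell$ in which every edge is doubled.
See Figure~\ref{fig:blocks}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,thick,scale=0.95]
\begin{scope}
\node[dot,label=left:{\footnotesize $s$}] (s) at (0,1.8) {};
\node[dot] (c) at (0.8,1.45) {};
\node[dot,label=above right:{\footnotesize $r_i$}] (r) at (1.6,1.1) {};
\node[dot,label=below left:{\footnotesize $p_i$}] (p) at (2.2,0) {};
\node[dot,label=above right:{\footnotesize $q_i$}] (q) at (3.4,0) {};
\node[dot,label=right:{\footnotesize $t$}] (t) at (5.6,-1.8) {};
\draw[->] (s) to[bend left] (c); \draw[->] (s) to[bend right] (c);
\draw[->] (c) to[bend left] (r); \draw[->] (c) to[bend right] (r);
\draw[->] (r)--(p); \draw[->] (r)--(q); \draw[->] (p)--(q);
\draw[->] (p)--(t); \draw[->] (q)--(t);
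\draw[->,dashed] (0.9,0)--(p); \draw[->,dashed] (q)--(4.7,0);
\end{scope}
\begin{scope}[xshift=7.3cm]
\node[dot,label=left:{\footnotesize $s$}] (s) at (0,1.8) {};
\node[dot,label=below left:{\footnotesize $p_i$}] (p) at (2.2,0) {};
\node[dot,label=above right:{\footnotesize $q_i$}] (q) at (3.4,0) {};
\node[dot,label=below left:{\footnotesize $r_i$}] (r) at (4,-1.1) {};
\node[dot] (c) at (4.8,-1.45) {};
\node[dot,label=right:{\footnotesize $t$}] (t) at (5.6,-1.8) {};
\draw[->] (s)--(p); \draw[->] (s)--(q); \draw[->] (p)--(q);
\draw[->] (p)--(r); \draw[->] (q)--(r);
\draw[->] (r) to[bend left] (c); \draw[->] (r) to[bend right] (c);
\draw[->] (c) to[bend left] (t); \draw[->] (c) to[bend right] (t);
\draw[->,dashed] (0.9,0)--(p); \draw[->,dashed] (q)--(4.7,0);
\end{scope}
\end{tikzpicture}
\caption{The part of $G_\ell$ belonging to a positive index (left) and to a negative index (right), drawn for $\lambda_i\ell=2$. The dashed edges continue the spine.}
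\label{fig:blocks}
\end{figure}

The DAG $G_\ell$ is full and has $72+46\ell$ inner vertices.
It is also planar.
Indeed, draw $p_1,q_1,\ldots,q_{36}$ on a horizontal line, with $s$ at the upper left and $t$ at the lower right.
For positive $i$, place $r_i$ near $s$ inside the triangle $sp_iq_i$, and for negative $i$, place it near $t$ inside the triangle $p_iq_it$.
Straight edges then give a planar drawing of $S$, and subdividing and doubling edges preserves planarity.

There are $j+1$ ways to send $j$ units through a double edge.
Therefore
\begin{equation}\label{eq:weighted}
L_{G_\ell}(k)=\sum_f w(f)^\ell\, ,\qquad w(f)=\prod_{i=1}^{36}\bigl(f(e_i)+1\bigr)^{\lambda_i}\, ,
\end{equation}
where $f$ ranges over the nonnegative integer flows of strength $k$ on $S$.
Set $\mu=9^6/2^8$.

\begin{lemma}\label{lem:optimal}
Each nonnegative integer flow $f$ of strength $k$ on $S$ satisfies either $w(f)=\mu^24^k$ or $w(f)\le0.99\,\mu^24^k$.
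The number of flows of the first kind is $0$ if $k\le15$, and it is
\[
81\cdot4^{k-8}\binom{17}{k-8}^2\qquad\text{if }k\ge16\, .
\]
\end{lemma}

\begin{proof}
Write $f_i=f(e_i)$.
Then
\[
\frac{w(f)}{\mu^24^k}=2^{f_1+\cdots+f_{36}-2k}\prod_{i\ne18,19}\frac{f_i+1}{2^{f_i}}\prod_{i=18,19}\frac{(f_i+1)^6}{\mu\,2^{f_i}}\, .
\]
The edges $e_i$ with $i$ positive leave $s$, and those with $i$ negative enter $t$, so each of the two groups carries at most $k$ units.
The first factor thus equals $1$ if both groups carry exactly $k$ units, and it is at most $1/2$ otherwise.
Next, $(j+1)/2^j$ equals $1$ for $j\in\{0,1\}$ and is at most $3/4$ for $j\ge2$.
Finally, the sequence $(j+1)^6/2^j$ is log-concave, and its values at $j=7,8,9$ are $2048$, $\mu=2075.94\ldots$, and $1953.125$.
It is therefore less than $0.99\,\mu$ for all $j\ne8$.
This proves the first claim.

It also shows that $f$ is of the first kind exactly when the following conditions hold:
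\begin{itemize}
\item $f_{18}=f_{19}=8$;
\item exactly $k-8$ of $f_1,\ldots,f_{17}$ and exactly $k-8$ of $f_{20},\ldots,f_{36}$ equal one, and the others equal zero;
\item all edges at $s$ or $t$ other than the $e_i$ carry no flow.
\end{itemize}
For $k\ge8$ there are $\binom{17}{k-8}^2$ choices of the $f_i$, and for $k<8$ there are none.
Each $f_i$ can be divided between the two edges joining $r_i$ to the spine in $f_i+1$ ways, giving $9^2\cdot2^{2(k-8)}$ choices in all.
Conservation then determines the values along the spine.
These rise from $0$ to $k-8$ over the indices $1,\ldots,17$, fall to $k-16$ over the index $18$, rise to $k-8$ over the index $19$, and fall to $0$ over the remaining indices.
They are all nonnegative if and only if $k\ge16$.
\end{proof}

\begin{theorem}\label{thm:nonreal}
For every $\ell\ge17290$, the $h^*$-polynomial of the flow polytope of the planar full DAG $G_\ell$ is not $\mathrm{PF}_3$.
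In particular, it has nonreal zeros.
\end{theorem}

\begin{proof}
For $15\le k\le19$, put
\[
u_k=\frac{L_{G_\ell}(k)}{(\mu^24^k)^\ell\cdot81\cdot4^{k-8}\binom{17}{8}^2}\, .
\]
By~\eqref{eq:weighted} and Lemma~\ref{lem:optimal}, the flows of the first kind contribute
\[
0\, ,\quad 1\, ,\quad 1\, ,\quad \frac{16}{25}\, ,\quad \frac{784}{3025}
\]
to $u_{15},\ldots,u_{19}$, respectively.

We bound the contribution of the other flows.
A route of $S$ is determined by the edge on which it enters the set $\{p_1,q_1,\ldots,p_{36},q_{36}\}$ and the edge on which it leaves this set.
So $S$ has at most $73^2<2^{13}$ routes, and hence at most $2^{13\cdot19}=2^{247}$ nonnegative integer flows of any given strength $k\le19$.
Since $0.99^{70}<1/2$ and $\ell\ge70\cdot247$, we have $2^{247}\cdot0.99^\ell<1$.
The flows of the second kind thus contribute less than $\binom{17}{8}^{-2}<10^{-6}$ to each $u_k$.

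It follows that the determinant
\[
\det\begin{pmatrix}u_{17}&u_{18}&u_{19}\\u_{16}&u_{17}&u_{18}\\u_{15}&u_{16}&u_{17}\end{pmatrix}
\]
differs by at most $6\bigl((1+10^{-6})^3-1\bigr)<10^{-4}$ from
\[
\det\begin{pmatrix}1&16/25&784/3025\\1&1&16/25\\0&1&1\end{pmatrix}=-\frac{63}{3025}\, ,
\]
and so it is negative.
The denominator in the definition of $u_k$ has the form $C\rho^k$ with $C,\rho>0$.
Replacing $u_k$ by $L_{G_\ell}(k)$ therefore only rescales the rows and columns by positive numbers.
Hence $\sum_kL_{G_\ell}(k)z^k$ is not $\mathrm{PF}_3$, and the theorem follows from~\eqref{eq:implications}.
\end{proof}

We have made no attempt to minimize $\ell$.

Neggers~\cite{Neggers} conjectured that the Eulerian polynomial of a naturally labeled poset is real-rooted.
Br\"and\'en~\cite{BrandenCounter} disproved Stanley's extension of the conjecture to arbitrary labelings, and Stembridge~\cite{Stembridge} disproved the original statement.
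A poset is \emph{graded} if all of its maximal chains have the same length.
For graded posets, two consequences of real-rootedness are known to hold: unimodality, by Reiner and Welker~\cite{RW}, and $\gamma$-nonnegativity, by Br\"and\'en~\cite{BrandenGraded}.
To our knowledge, the following are the first graded counterexamples.

\begin{corollary}\label{cor:neggers}
There are graded, strongly planar, naturally labeled posets whose Eulerian polynomials have nonreal zeros.
\end{corollary}

\begin{proof}
Let $\ell\ge17290$.
By Theorem~\ref{thm:MMS}, $\calF_1(G_\ell)$ is integrally equivalent to the order polytope of a strongly planar poset $P$.
This polytope is Gorenstein by Theorem~\ref{thm:gorcriterion}.
An order polytope is Gorenstein if and only if its poset is graded~\cite{Hibi}, so $P$ is graded.
For any natural labeling $\omega$ of $P$ we have $W_{P,\omega}=h^*_{G_\ell}$, which has nonreal zeros by Theorem~\ref{thm:nonreal}.
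\end{proof}

\end{document}
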